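# A short proof of the Hodge decomposition for the $L_2$-cohomology of varieties with isolated singularities

Claude

*Autonomous unpublished manuscript*

## Introduction.

Let $V$ be a complex projective variety of dimension $n$. A conjecture of Cheeger, Goresky and MacPherson [CGM] identifies its intersection cohomology with the $L_2$-cohomology of its regular part, and predicts that the decomposition of forms into types gives a Hodge structure on it. For isolated singularities the identification is a theorem of Ohsawa [O], which rests on work of Saper [Sa]. In the same case Pardon and Stern [PS, Theorem A] obtained the Hodge structure. They showed that its components are $L_2$-$\bar\partial$-cohomology groups, with Dirichlet boundary conditions below the middle degree and Neumann conditions from the middle degree on. We give a short proof of their theorem.

The difficulty is that the metric is incomplete. The Laplacians of $d$ and $\bar\partial$ are proportional as differential operators, but their domains need not agree. Pardon and Stern compare the domains by proving that harmonic forms decay at the singular points. They use several inductions on powers of a logarithm, sum the resulting infinite families of estimates, and add a variational construction in degree $n-1$.

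The proof in §2 uses none of these steps. One integration by parts gives a Hardy inequality with constant exactly $1$ in degrees at most $n-2$. With this constant, a single test function shows that $\Delta+c$ has no $L_2$ kernel in those degrees for large $c$. The harmonic forms of $d$ and $\bar\partial$ are then seen to agree in all degrees by Hilbert space arguments.

Pardon and Stern quote from Ohsawa's work that all boundary conditions for $d$ give the same cohomology. With that input our proof ends in §2. For the mixed boundary conditions, however, the input is not a formal consequence of the equality of Dirichlet and Neumann cohomology. So in §3 we prove directly that the minimal and maximal extensions of $d$ coincide. Ohsawa's theorem is then used only to supply the integral lattice named in Theorem A. The second theorem of [PS], on complexes of sheaves over surfaces, is not treated here.

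The closest later work is that of Grieser and Lesch [GL]. They deduce from the estimates of [PS] that the two extensions of $d$ coincide outside degrees $n-1$ and $n$, and leave those two degrees open. The remaining case may be implicit in Ohsawa's comparison with Saper's complete metrics, but we have not found the argument of §3 elsewhere.

Several ideas below are borrowed. Our basic estimate is a version of [PS, 2.13], which goes back to Donnelly and Fefferman [DF]; we derive it by the method of Donnelly and Xavier [DX]. The passage from a Hardy inequality to essential self-adjointness through Agmon's identity [A] is known for Schrödinger operators (see [NN]), and the identity is also used in [PS]. The use of the Friedrichs domain and of its compact embedding follows [BL] and [GL]. The reductions from degrees $n-1$ and $n$ to degree $n-2$ adapt ideas in [PS, 2.45 and 2.50].

## §1: Statement of the main results.

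Let $V$ be a complex projective variety of dimension $n\ge1$ with isolated singularities, and put $X=V-\operatorname{Sing}V$. Give $X$ an *ambient metric*: the restriction of a Kähler metric on a compact manifold containing $V$, such as the Fubini–Study metric. Its Kähler form is $\omega$. Any two ambient metrics are quasi-isometric.

Write $L^k=\bigoplus_{p+q=k}L^{p,q}$ for the square integrable complex $k$-forms on $X$, and $A^k_c$ for the smooth forms with compact support in $X$. The formal adjoints of $d,\bar\partial,\partial$ are $\delta,\vartheta,\bar\vartheta$. Operators without subscripts act on distributions on $X$.

Let $P$ be one of these operators and $P^t$ its formal adjoint. In each degree, the *Dirichlet* extension $P_D$ is the graph closure of $P|A^k_c$. The *Neumann* extension $P_N$ has domain $\{\phi\in L^k: P\phi\in L_2\}$. The Hilbert space adjoint of $P_D$ is $P^t_N$. For $P=d$ or $\bar\partial$, set

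$$
\hat P=\begin{cases}P_D&\text{on forms of total degree}<n,\\ P_N&\text{on forms of total degree}\ge n.\end{cases}\tag{1.1}
$$

Let $H^{p,q}_{D/N}(V)$ be the cohomology of $\hat{\bar\partial}$, and $H^k_2(V)$ that of $d_N$. Both are unreduced, and neither depends on the ambient metric. The *filtration by holomorphic degree* is defined by letting $F^pH^k_2(V)$ consist of the classes of closed forms in $\bigoplus_{a\ge p}L^{a,k-a}$.

**1.2. Definition.** A *$\mathbb Z$-Hodge structure of weight $k$* consists of a finitely generated abelian group $H_{\mathbb Z}$, an isomorphism $\iota:H_{\mathbb Z}\otimes\mathbb C\to H$, and a filtration $H=F^0\supseteq\dots\supseteq F^{k+1}=0$ such that $H=F^p\oplus\overline{F^{k-p+1}}$ for all $p$.

Let $IH^k(V)$ be integral intersection cohomology with middle perversity. Ohsawa's theorem [O] states that there is a canonical isomorphism $\iota:IH^k(V)\otimes\mathbb C\to H^k_2(V)$, defined over $\mathbb R$.

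**1.3. Theorem A** (Pardon–Stern). *For each $k$, $0\le k\le 2n$, there is a canonical isomorphism, independent of the ambient metric,*

$$
H^k_2(V)\cong\bigoplus_{p+q=k}H^{p,q}_{D/N}(V).
$$

*It carries $F^p$ onto $\bigoplus_{a\ge p}H^{a,k-a}_{D/N}(V)$, and $(IH^k(V);H^k_2(V),\iota;F^\cdot)$ is a $\mathbb Z$-Hodge structure of weight $k$.*

The choice of $d_N$ in the definition of $H^k_2(V)$ is immaterial, by the following $L_2$-Stokes theorem.

**1.4. Theorem S.** *In every degree, $d_D=d_N$.*

The Lefschetz decomposition and the polarization, which are also obtained in [PS], are deduced in (3.7).

## §2. The pure Hodge structure

We use the following standard local facts of Kähler geometry [H, §§1.2, 3.1]. Let $L$ be multiplication by $\omega$ and $\Lambda$ its adjoint. The Laplacian

$$
\Delta=d\delta+\delta d=2(\bar\partial\vartheta+\vartheta\bar\partial)=2(\partial\bar\vartheta+\bar\vartheta\partial)\tag{2.1}
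$$

preserves type and commutes with $\partial,\bar\partial,\vartheta,\bar\vartheta,L,\Lambda$ and $*$. Moreover

$$
\begin{gathered}
[\Lambda,\partial]=i\vartheta,\qquad[\Lambda,\bar\partial]=-i\bar\vartheta,\qquad[\vartheta,L]=i\partial,\qquad[\bar\vartheta,L]=-i\bar\partial,\\
\partial\vartheta+\vartheta\partial=0=\bar\partial\bar\vartheta+\bar\vartheta\bar\partial.
\end{gathered}\tag{2.2}
$$

For a real 1-form $\alpha$, interior multiplication $e^*(\alpha)$ satisfies $|\alpha\wedge\phi|^2+|e^*(\alpha)\phi|^2=|\alpha|^2|\phi|^2$. The letter $C$ denotes constants which may change from line to line.

In normal coordinates centered at a singular point, the ambient Kähler form is $i\partial\bar\partial t$ with $t=\frac12|z|^2+O(|z|^4)$. In the ambient manifold $|dt|^2=2t+O(t^2)$, and restriction to $X$ does not increase the norm of a 1-form. Extend these potentials from small neighborhoods of the singular points to a smooth function $t:X\to(0,1]$. Then the sets $\{t\ge\epsilon\}$, $\epsilon>0$, are compact, and on all of $X$

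$$
|i\partial\bar\partial t-\omega|\le Ct,\qquad |dt|^2\le 2t+Ct^2.\tag{2.3}
$$

This is all we use about the singularities. Put $r=\sqrt{2t}$, so that $|dr|^2\le1+C_1r^2$ for some constant $C_1$.

**2.4. Proposition.** *Let $\phi$ be a smooth $k$-form of pure type, $f$ a smooth real function on $(0,1]$, and $w=f(t)$. If $\phi$ or $w$ has compact support, then*

$$
\int_X m_f|\phi|^2\le-\operatorname{Re}\big[(d\phi,dw\wedge\phi)+(\delta\phi,e^*(dw)\phi)\big],
$$

*where, for a constant $C_0$ independent of $f$ and $\phi$,*

$$
m_f=(n-k)f'-t|f''|-C_0\,t\,(|f'|+t|f''|).
$$

**Proof.** Let $Y=\operatorname{grad}w$, and let $S$ be the Hessian of $w$, acting on forms as a derivation. The Lie derivative along $Y$ is

$$
d\,e^*(dw)+e^*(dw)\,d=\nabla_Y+S.
$$

Pair this with $\phi$ and use $\operatorname{Re}(\nabla_Y\phi,\phi)=-\frac12\int(\operatorname{div}Y)|\phi|^2$. The right side of the asserted inequality becomes

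$$
\int_X\Big(\tfrac12(\operatorname{div}Y)|\phi|^2-\langle S\phi,\phi\rangle\Big).
$$

The $(2,0)$ and $(0,2)$ parts of the Hessian change the type of $\phi$, so they contribute nothing. Since the metric is Kähler, the $(1,1)$ part is the Levi form of $w$.

Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $i\partial\bar\partial w$ relative to $\omega$ at a point. Write $\phi=\sum\phi_{IJ}\,\zeta_I\wedge\bar\zeta_J$ in a corresponding unitary coframe. The integrand is then

$$
\sum_{I,J}\Big(\sum_{j=1}^n\lambda_j-\sum_{j\in I}\lambda_j-\sum_{j\in J}\lambda_j\Big)|\phi_{IJ}|^2 .
$$

In each bracket the $\lambda_j$ have coefficients $0$ or $\pm1$, and these coefficients add up to $n-k$.

Now $i\partial\bar\partial w=f'\,i\partial\bar\partial t+f''\,i\partial t\wedge\bar\partial t$. By (2.3), up to errors $O(t|f'|)$, one eigenvalue is $f'+\frac12|dt|^2f''$ and the others are $f'$. Since $\frac12|dt|^2\le t+Ct^2$, each bracket is at least $m_f$. ∎

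For $\phi\in A^k_c$ put $Q(\phi)=(\Delta\phi,\phi)$. By (2.1),

$$
Q(\phi)=\|d\phi\|^2+\|\delta\phi\|^2=2\|\bar\partial\phi\|^2+2\|\vartheta\phi\|^2=2\|\partial\phi\|^2+2\|\bar\vartheta\phi\|^2.\tag{2.5}
$$

Let $W^k\subset L^k$ be the closure of $A^k_c$ in the norm $(Q(\phi)+\|\phi\|^2)^{1/2}$. The equalities (2.5) persist on $W^k$, and $Q(\phi)$ is the sum of the values of $Q$ on the type components of $\phi$.

**2.6. Corollary.**

*a. For $k\le n-1$, the inclusion $W^k\to L^k$ is compact.*

*b. There is a constant $C_2$ such that $\|\phi/r\|^2\le Q(\phi)+C_2\|\phi\|^2$ for all $\phi\in W^k$, $k\le n-2$.*

**Proof.** Let $\phi\in A^k_c$ have pure type. By Cauchy–Schwarz, the right side in (2.4) is at most $Q(\phi)^{1/2}\big\||dw|\phi\big\|$.

For *a*, take $w=t$. Then $m_f\ge1-C_0t$ and $|dw|\le Cr$, so

$$
\|\phi\|^2\le C\,\|r\phi\|\,\big(Q(\phi)+\|\phi\|^2\big)^{1/2}.
$$

This extends to $W^k$ by summing over types and taking limits. By ellipticity and Rellich's lemma, a bounded sequence in $W^k$ has a subsequence $\phi_j$ which converges in $L_2$ on compact sets. Since $r<\epsilon$ outside a compact set, $r\phi_j$ converges in $L^k$. The inequality, applied to differences, shows that $\phi_j$ converges in $L^k$.

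For *b*, take $w=\log r$. Then $f'=t|f''|=r^{-2}$, so $m_f\ge r^{-2}-C_0$, while $|dw|^2\le r^{-2}+C_1$. Hence

$$
\|\phi/r\|^2-C_0\|\phi\|^2\le\tfrac12Q(\phi)+\tfrac12\|\phi/r\|^2+\tfrac12C_1\|\phi\|^2 .
$$

Rearrange, sum over types and take limits. ∎

From now on, fix $c>C_1+C_2$.

**2.7. Lemma.** *Let $u\in L^k$, where $k\le n-2$.*

*a. If $(\Delta+c)u=0$, then $u=0$.*

*b. If $\Delta u=0$, then $\partial u,\ \bar\partial u,\ \vartheta u$ and $\bar\vartheta u$ all vanish.*

**Proof.** In *a*, the form $u$ is smooth by ellipticity. If $g$ is a real Lipschitz function with compact support, then $gu\in W^k$. The product rule and an integration by parts give Agmon's identity

$$
Q(gu)=\operatorname{Re}(\Delta u,g^2u)+\big\||dg|u\big\|^2=-c\|gu\|^2+\big\||dg|u\big\|^2 .
$$

Take $g=\max(r-\epsilon,0)$. By (2.6b) and the bound on $|dr|$,

$$
\|gu/r\|^2+(c-C_2)\|gu\|^2\le\|u\|^2+C_1\|ru\|^2 .
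$$

As $\epsilon\to0$, the first term on the left tends to the first term on the right. What remains is $(c-C_2-C_1)\|ru\|^2\le0$, so $u=0$.

For *b*, the Riesz representation theorem gives $v\in W^k$ with $Q(v,\phi)+c(v,\phi)=c(u,\phi)$ for all $\phi\in W^k$. Then $(\Delta+c)(v-u)=0$, so $v=u$ by *a*. Taking $\phi=u$ gives $Q(u)=0$, and (2.5) applies. ∎

**2.8. Proposition.** *Let $P=d$ or $\bar\partial$, and let $k\le n-1$. In degree $k$,*

$$
\operatorname{dom}P_D\cap\operatorname{dom}P^t_N=W^k,
$$

*and $P_D:L^k\to L^{k+1}$ has closed range.*

**Proof.** Put $a=1$ if $P=d$ and $a=2$ if $P=\bar\partial$. The left side is a Hilbert space with squared norm $a\|Pu\|^2+a\|P^tu\|^2+c\|u\|^2$. By (2.5), the closure of $A^k_c$ in it is $W^k$.

Let $u$ be orthogonal to $A^k_c$ in this space. Then $(\Delta+c)u=0$. The form $P^tu$ is an $L_2$ solution of the same equation in degree at most $n-2$, so $P^tu=0$ by (2.7a). The orthogonality now reads

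$$
a(Pu,P\phi)+c(u,\phi)=0\qquad(\phi\in A^k_c).
$$

This extends to all $\phi\in\operatorname{dom}P_D$. Taking $\phi=u$ gives $u=0$, which proves the first assertion.

If the range were not closed, there would be unit vectors $u_j\in\operatorname{dom}P_D$, orthogonal to $\ker P_D$, with $Pu_j\to0$. They are orthogonal to $PA^{k-1}_c$, so $P^tu_j=0$, and they are therefore bounded in $W^k$. By (2.6a) a subsequence converges in $L^k$. Its limit is a unit vector which lies in $\ker P_D$ and is orthogonal to $\ker P_D$, a contradiction. ∎

Let $\mathcal H^k_P=\ker\hat P\cap\ker\hat P^*\subset L^k$ be the harmonic space of the complex (1.1).

**2.9. Theorem.** *For $P=d$ or $\bar\partial$, and in every degree $k$, there is an orthogonal decomposition $\ker\hat P=\mathcal H^k_P\oplus\operatorname{im}\hat P$. Moreover $\mathcal H^k_d=\mathcal H^k_{\bar\partial}$.*

**Proof.** Exactly one of $k$ and $2n-k-1$ is less than $n$. Hence the conjugate-linear Hodge star transforms $\hat P:L^k\to L^{k+1}$, up to sign, into the adjoint of $\hat P:L^{2n-k-1}\to L^{2n-k}$. By (2.8) and the closed range theorem, $\hat P$ has closed range in all degrees. This gives the decomposition. The star also maps $\mathcal H^k_P$ onto $\mathcal H^{2n-k}_P$, so for the last assertion we may assume $k\le n$.

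If $k<n$, then (2.8) and (2.5) give $\mathcal H^k_P=\{u\in W^k:Q(u)=0\}$, which does not depend on $P$.

If $k=n$, then $\mathcal H^n_P=\{h\in L^n:Ph=0,\ P^th=0\}$. Let $h$ belong to this space. The forms $\Lambda h$ and $*Lh$ lie in $L^{n-2}$ and are killed by $\Delta$. By (2.7b), $\Lambda h$ and $Lh$ are killed by all of $\partial,\bar\partial,\vartheta,\bar\vartheta$. Therefore

$$
[\Lambda,P]h=0,\qquad[P^t,L]h=0 .
$$

For $P=\bar\partial$, by (2.2), these equations say that $\bar\vartheta h=0$ and $\partial h=0$. For $P=d$ they say that $(\vartheta-\bar\vartheta)h=0$ and $(\partial-\bar\partial)h=0$. In either case, then, $\mathcal H^n_P$ is the common kernel in $L^n$ of all four operators. ∎

**Proof of Theorem A.** Write $\mathcal H^k$ for the common harmonic space of (2.9). As $\mathcal H^k_{\bar\partial}$, it is the direct sum of the spaces $\mathcal H^{p,q}=\mathcal H^k\cap L^{p,q}$. As $\mathcal H^k_d$, it is stable under conjugation, so $\overline{\mathcal H^{p,q}}=\mathcal H^{q,p}$. By Theorem S, which is proved in §3, $\hat d=d_N$. Thus (2.9) gives

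$$
H^k_2(V)\cong\mathcal H^k=\bigoplus_{p+q=k}\mathcal H^{p,q}\cong\bigoplus_{p+q=k}H^{p,q}_{D/N}(V).
$$

In either complex, the harmonic representative of a closed form is its orthogonal projection to $\mathcal H^k$, and this projection preserves type. So $F^pH^k_2(V)$ corresponds to $\bigoplus_{a\ge p}\mathcal H^{a,k-a}$, and $\overline{F^{k-p+1}}$ corresponds to $\bigoplus_{a<p}\mathcal H^{a,k-a}$. Since $\iota$ is real, the conditions of (1.2) hold.

Finally, if $\phi\in L^{p,q}$ lies in both $\ker d_N$ and $\ker\hat{\bar\partial}$, the isomorphism takes its $d$-class to its $\hat{\bar\partial}$-class. Such classes span $H^k_2(V)$, so this rule determines the isomorphism. The rule does not involve the choice of ambient metric. ∎

## §3. The $L_2$-Stokes theorem

Theorem S will follow once we extend (2.7a) to coclosed $(n-1)$-forms $u$ with $du\in L_2$. The obstacle is that the type components of $u$ are not known to have square integrable derivatives. We therefore estimate all the components together, using the following cut-off functions.

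**3.1. Lemma.** *Let $0<\theta<1$. Let $u\in L^{n-1}$ be smooth, and suppose that each type component $u_p$ satisfies $\delta u_p=0$. There are smooth functions $g_j:X\to[0,1]$ with compact support, such that $g_j\to1$ and $dg_j\to0$ uniformly on compact sets, and*

$$
2\theta\,\big\||dg_j|u_p\big\|^2\le-\operatorname{Re}\big(du_p,\,d(g_j^2)\wedge u_p\big)+C
$$

*for all $p$, with $C$ independent of $j$.*

**Proof.** Choose an integer $M\ge2$ with $1-1/M\ge\theta$. For $j\ge1$ put

$$
s=t^{1/M},\qquad G=\frac{\log(1+js)}{\log(1+j)},\qquad f=G^M .
$$

Then $0<f\le1$. As $j\to\infty$, $f\to1$ and $f'\to0$ uniformly on compact subsets of $(0,1]$.

The function $G$ is increasing and concave in $s$, and vanishes at $0$. So $f'=(G/s)^{M-1}\,dG/ds$ is positive, decreasing, and bounded for fixed $j$. In particular $f''\le0$ and $tf'\le f\le1$.

On the other hand, $G$ is convex in $\log t$. Applying $(t\,d/dt)^2$ to $G^M$ therefore gives

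$$
f'+tf''\ge(1-1/M)\,tf'^2/f\ge\theta\,tf'^2/f .
$$

It follows that $t|f''|\le f'$, and that $m_f\ge\theta\,tf'^2/f-2C_0$ in degree $n-1$. By (2.3),

$$
2|d\sqrt f|^2=f'^2|dt|^2/(2f)\le tf'^2/f+C.
$$

Hence, with $C$ independent of $j$,

$$
2\theta\,|d\sqrt f|^2\le m_f+C.\tag{3.2}
$$

It remains to make the support compact. Let $\chi:\mathbb R\to[0,1]$ be smooth, with $\chi=0$ on $(-\infty,\frac12]$ and $\chi=1$ on $[1,\infty)$. Put $g=\chi(t/\epsilon)\sqrt f$. For fixed $j$ the functions $f/t$, $f'$ and $tf''$ are bounded, so $|dg|$ and $m_{g^2}$ are bounded independently of $\epsilon$. Thus (3.2) holds with $g^2$ in place of $f$, provided we add a constant $C_j$ on the set $\{t<\epsilon\}$.

Choose $\epsilon\le1/j$ so small that $C_j\int_{t<\epsilon}|u|^2\le1$, and call the resulting function $g_j$. Multiply the inequality by $|u_p|^2$, integrate, and apply (2.4) with $w=g_j^2$. ∎

**3.3. Proposition.** *If $u\in L^{n-1}$, $du\in L^n$ and $\delta du+cu=0$, then $u=0$.*

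**Proof.** The equation gives $\delta u=0$ and $(\Delta+c)u=0$, so $u$ is smooth. The forms $\Lambda u$ and $\Lambda du$ are $L_2$ solutions of the latter equation in degrees at most $n-2$, so they vanish by (2.7a). Then (2.2) gives $(\vartheta-\bar\vartheta)u=0$. Together with $\delta u=0$, this shows that $\vartheta u=\bar\vartheta u=0$.

Write $u=u_1+\dots+u_n$, with $u_p$ of type $(p-1,n-p)$, and put $u_0=u_{n+1}=0$. Each $u_p$ is killed by $\Lambda$, $\vartheta$, $\bar\vartheta$ and $\Delta+c$. By (2.1) and (2.2),

$$
\Lambda\partial u_p=\Lambda\bar\partial u_p=0,\qquad\delta\partial u_p=\delta\bar\partial u_p=-\tfrac c2u_p.\tag{3.4}
$$

Let $\alpha=\pi/(n+1)$, and fix $\theta$ with $\cos(\alpha/2)<\theta<1$. Take $g=g_j$ from (3.1), and put

$$
y_p=2\big\||dg|u_p\big\|^2 .
$$

We show that the $y_p$ are bounded as $j\to\infty$. The constants $C$ below are independent of $j$.

Pairing $\delta du_p=-cu_p$ with $g^2u_p$ gives $-(du_p,d(g^2)\wedge u_p)=\|g\,du_p\|^2+c\|gu_p\|^2$. So (3.1) yields

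$$
\theta y_p\le\|g\,du_p\|^2+C.\tag{3.5}
$$

For a bound in the other direction, put

$$
v_p=u_p-u_{p+1},\qquad\xi_p=\partial u_p-\bar\partial u_{p+1}\qquad(0\le p\le n).
$$

Then $\xi_p$ is the $(p,n-p)$ component of $dv_p$. By (3.4), $\xi_p$ is primitive and $\delta\xi_p=-\frac c2v_p$. A primitive $n$-form of pure type is an eigenvector of the complex-linear Hodge star, with eigenvalue of modulus one [H, §1.2]. Hence $|e^*(dg)\xi_p|=|dg\wedge\xi_p|$, that is,

$$
|e^*(dg)\xi_p|^2=\tfrac12|dg|^2|\xi_p|^2 .
$$

Integrating by parts, we get

$$
\|g\xi_p\|^2=(\xi_p,g^2dv_p)=-\tfrac c2\|gv_p\|^2-2\big(g\,e^*(dg)\xi_p,v_p\big)\le\sqrt2\,\|g\xi_p\|\,\big\||dg|v_p\big\| .
$$

Since $u_p$ and $u_{p+1}$ are pointwise orthogonal, this gives $\|g\xi_p\|^2\le y_p+y_{p+1}$.

Now, for $1\le p\le n$,

$$
2\,du_p=\xi_p-\xi_{p-1}+(du)^{p,n-p}+(du)^{p-1,n-p+1}.
$$

The last two terms are in $L_2$ by hypothesis, and $\xi_p$ is pointwise orthogonal to $\xi_{p-1}$. Therefore

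$$
2\|g\,du_p\|\le(y_{p-1}+2y_p+y_{p+1})^{1/2}+\|du\| .
$$

Square this, use $\theta(a+b)^2\le a^2+b^2/(1-\theta)$, and combine with (3.5). The result is

$$
4\theta^2y_p\le y_{p-1}+2y_p+y_{p+1}+C\qquad(1\le p\le n),\tag{3.6}
$$

where $y_0=y_{n+1}=0$. Multiply (3.6) by the positive number $\sin p\alpha$ and sum over $p$. Because

$$
\sin(p-1)\alpha+2\sin p\alpha+\sin(p+1)\alpha=4\cos^2(\alpha/2)\sin p\alpha,
$$

we obtain

$$
\big(\theta^2-\cos^2(\alpha/2)\big)\sum_{p=1}^n y_p\sin p\alpha\le C .
$$

So the $y_p$ are bounded, as claimed.

It follows that $dg_j\wedge u$ is bounded in $L^n$. It tends to zero uniformly on compact sets, and hence weakly in $L^n$. Also $g_j\,du\to du$ in $L^n$. Pairing $\delta du+cu=0$ with $g_j^2u$ gives

$$
\|g_j\,du\|^2+c\|g_ju\|^2=-2\,(g_j\,du,\,dg_j\wedge u)\longrightarrow0 .
$$

Thus $u=0$. ∎

**Proof of Theorem S.** Let $k<n$, and give $\operatorname{dom}d_N\subset L^k$ the inner product $(du,dv)+c(u,v)$. A form $u$ orthogonal to $A^k_c$ satisfies $\delta du+cu=0$, and hence also $\delta u=0$ and $(\Delta+c)u=0$. It vanishes by (2.7a) if $k\le n-2$, and by (3.3) if $k=n-1$. So $A^k_c$ is dense, which means that $d_D=d_N$ in degree $k$.

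Taking adjoints gives $\delta_N=\delta_D$ in degree $k+1$. Applying $*$ then gives $d_N=d_D$ in degree $2n-k-1$. This covers all degrees, and completes the proof of Theorem A as well. ∎

**3.7. Corollary.** *The space $\mathcal H^k$ consists of all $h\in L^k$ with $dh=0$ and $\delta h=0$. The Lefschetz decomposition holds on $H^*_2(V)$, and multiplication by $\omega^{n-k}$ is an isomorphism $H^k_2(V)\to H^{2n-k}_2(V)$ for $k\le n$. For primitive $h\in\mathcal H^{p,q}$ with $p+q=k\le n$,*

$$
i^{p-q}(-1)^{k(k-1)/2}\int_X h\wedge\bar h\wedge\omega^{n-k}=(n-k)!\,\|h\|^2,
$$

*so the real Hodge structures on the primitive subspaces are polarized.*

**Proof.** The first assertion follows from Theorem S. Since $\mathcal H^k$ is the sum of its type components, it is the common kernel in $L^k$ of $\partial,\bar\partial,\vartheta,\bar\vartheta$. By (2.2), the bounded operators $L$ and $\Lambda$ preserve $\bigoplus_k\mathcal H^k$. The remaining assertions now follow from their pointwise versions [H, §1.2]. ∎
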